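\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Structure determines memory and noise in non-equilibrium coarse-grained models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which generalized Langevin equations (GLEs) can reproduce the behavior of a non-equilibrium particle in external potentials. Jung has shown for two examples that the exact GLE and the Mori-projected GLE behave differently in such potentials, although their velocity autocorrelation functions coincide. Here we prove a uniqueness theorem for one-dimensional GLEs with Gaussian noise, normal diffusion and analytic time dependence. If two such models have the same stationary position distributions to second order in weak periodic potentials, then either both obey the fluctuation-dissipation theorem at the same temperature, or they have the same memory kernel and the same noise. For models with finitely many bath variables the first order suffices, while in general it does not. We also show that every GLE in this class which violates the fluctuation-dissipation theorem can perform work in a ratchet potential. This includes a time-delay feedback model for which no flow had been found. Harmonic traps, in contrast, can miss the violation altogether: we construct a non-equilibrium GLE with exact Maxwell-Boltzmann statistics in all of them.
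\end{abstract}

\maketitle

\section{Introduction}

A coarse-grained model should remain valid under conditions other than those for which it was parametrized. In equilibrium, the construction of such a model splits into two separate tasks. The structure is controlled by the potentials, and Henderson's theorem guarantees that a pair potential is fixed by the pair correlations it produces \cite{henderson}. The dynamics is controlled by the memory kernel of a generalized Langevin equation (GLE), from which the noise follows via the second fluctuation-dissipation theorem (2FDT) \cite{kubo,zwanzig,klippenstein}. Since all kernels lead to the same Boltzmann distribution, the structure contains no information on the dynamics.

Out of equilibrium, memory and noise are independent, and an unperturbed scalar Gaussian trajectory cannot separate them \cite{lucente,netz2023}. Jung \cite{jung2024} examined the consequences for a solvable linear system \cite{doerries,jung2022}. He compared the exact GLE with the one obtained by Mori projection, and found in simulations of two non-equilibrium examples that they differ in harmonic traps and in their response to forces. In a sawtooth potential, the exact GLE showed a flow for an active particle, but not for a system with time-delay feedback. Some of the deviations of the projected model can be absorbed in a renormalization of the external force \cite{jung2024,shea}. More recently, an oblique projector has been introduced which recovers the exact GLE from the time-dependent response function \cite{jung2026}. These works compare particular constructions. They leave open whether some other choice of memory and noise could describe the particle equally well, at least if only its static properties are of interest.

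The purpose of this work is to answer this question for a whole class of GLEs. We show that the answer is negative as soon as the 2FDT is violated. The stationary position distributions in weak periodic potentials then determine both the memory kernel and the noise correlation function, without any time-resolved input. Equilibrium is thus the only situation in which different dynamics share the same structure, and outside of it the exact GLE is the only transferable one. This can be read as a non-equilibrium counterpart of Henderson's theorem, with memory and noise in place of the potential. In the course of the proof we find that every violation of the 2FDT can be rectified. A ratchet effect has long been expected to be generic in such models (Sec.~6.4.3 of Ref.~\cite{reimann}), and has been calculated for special cases such as active Ornstein-Uhlenbeck particles \cite{martin}. We show that within our class there is no exception.

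The models and the weak-potential expansion are introduced in Section~\ref{sec:model}. We then consider harmonic traps (Section~\ref{sec:harmonic}), the static linear response (Section~\ref{sec:linear}) and ratchet potentials (Section~\ref{sec:ratchet}). The uniqueness theorem is stated and proven in Section~\ref{sec:unique}, and its scope is discussed in Section~\ref{sec:conclusions}.

\section{Microscopic Model and Coarse-Grained Dynamics}
\label{sec:model}

\subsection{The microscopic model}

Our reference system is the one of Ref.~\cite{jung2024}. A colloid of unit mass with position $x$ and velocity $v=\dot x$ is coupled to $N$ solvent variables,
\begin{subequations}\label{eq:micro}
\begin{align}
\dot v&=F(x)-\gamma_0v+\sum_{i=1}^Nk_iv_i,\\
\dot v_i&=-\gamma_iv_i+b_iv+\sqrt{2\gamma_i}\,\dot W_i,
\end{align}
\end{subequations}
with independent Wiener processes $W_i$ and an external force $F$. We set $k_B=1$. Two non-equilibrium parameter sets will serve as examples:
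\begin{itemize}
\item \textbf{FEED} (time-delay feedback): $N=2$, $\gamma_0=2$, $\gamma_1=1$, $\gamma_2=10$, $k_1=k_2=b_2=-b_1=5$.
\item \textbf{OU} (active Ornstein-Uhlenbeck particle): $N=1$, $\gamma_0=5$, $\gamma_1=1$, $k_1=5$, $b_1=0$.
\end{itemize}

\subsection{The class of generalized Langevin equations}

We consider equations of the form
\begin{equation}\label{eq:gle}
\dot v(t)=F(x(t))-\int_{-\infty}^t\dd s\,K(t-s)v(s)+\eta(t),
\end{equation}
where $\eta$ is a stationary Gaussian noise with zero mean, correlation function $C_\eta$ and spectrum $S_\eta$. Both $K$ and $C_\eta$ may have an instantaneous part. Eliminating the solvent from Eq.~(\ref{eq:micro}) gives the exact model (I-GLE), with $K(t)=\gamma_0\delta(t)-\sum_ik_ib_ie^{-\gamma_it}$ and $C_\eta(t)=\sum_ik_i^2e^{-\gamma_i|t|}$ \cite{jung2024}. The $\delta$ function is counted with full weight.

The velocity response function $\chi(t)$, with $\chi(0)=1$, and the spectrum $S_V$ of the force-free velocity autocorrelation function (VACF) $C_V(t)$ are given by \cite{netz2018}
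\begin{equation}\label{eq:chi}
\hat\chi(s)=\frac1{s+\hat K(s)},\qquad S_V(\omega)=|\hat\chi(\ii\omega)|^2S_\eta(\omega),
\end{equation}
where the hat denotes the Laplace transform. The pairs $(K,C_\eta)$ and $(\chi,C_V)$ thus determine each other. We define the kinetic temperature, mobility and diffusion coefficient,
\begin{equation}
T=C_V(0),\quad\mu=\int_0^\infty\!\dd t\,\chi,\quad D=\int_0^\infty\!\dd t\,C_V.
\end{equation}
We call a GLE an \emph{equilibrium} model if it fulfills the 2FDT, $S_\eta=2T\,\mathrm{Re}\,\hat K(\ii\omega)$. Since $\mathrm{Re}\,\hat\chi=|\hat\chi|^2\mathrm{Re}\,\hat K$ on the imaginary axis, this is equivalent to the first fluctuation-dissipation theorem, $\chi=C_V/T$. The projected model (CG-GLE) of Ref.~\cite{jung2024} is the equilibrium model with the same VACF as the I-GLE.

We call a GLE \emph{regular} if the following conditions hold.
\begin{itemize}
\item[(i)] $\chi$ and $C_V$ are real analytic on $[0,\infty)$, with one-sided power series at $t=0$.
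\item[(ii)] The force-free velocity can be written as $\int_{-\infty}^tg(t-s)\cdot\dd W(s)$, with a vector Wiener process $W$ and square integrable $g$, and $\int_0^\infty\dd t\,(1+t)(|g|+|\chi|)<\infty$.
\item[(iii)] $\mu>0$ and $D>0$.
\end{itemize}
We call it \emph{finite} if, in addition, $\chi$ and $C_V$ are finite sums of terms $t^me^{-\lambda t}$ with $\mathrm{Re}\,\lambda>0$. The I-GLE and the CG-GLE of any stable system (\ref{eq:micro}) with $\mu,D>0$ are finite. Regular models may also have algebraic tails.

We will work with the integrated functions
\begin{align}
R(t)&=\int_0^t\dd s\,\chi(s),\qquad Y(t)=\int_0^t\dd s\,R(s),\nonumber\\
M(t)&=\int_0^t\dd s\,(t-s)C_V(s),\\
\Delta(t)&=R(t)-M'(t)/T.\nonumber
\end{align}
Here $R$ and $Y$ are the mean displacements after a force pulse and a force step, and $2M$ is the mean-squared displacement. By (ii), $R\to\mu$ and $M=Dt+O(1)$ at long times. The function $\Delta$ vanishes identically if and only if the model is in equilibrium. Otherwise, since $\Delta(0)=\Delta'(0)=0$, analyticity gives
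\begin{equation}\label{eq:Delta}
\Delta(t)=c\,t^n+O(t^{n+1}),\qquad c\ne0,\quad n\ge2.
\end{equation}
Furthermore,
\begin{equation}\label{eq:M}
M(t)=\tfrac12Tt^2-d\,t^\nu+O(t^{\nu+1}),\quad d>0,\ \ \nu\in\{3,4\}.
\end{equation}
Indeed, $C_V(t)\le C_V(0)$ implies $C_V'(0^+)\le0$, and if this derivative vanishes then $C_V''(0)=-\int\dd\omega\,\omega^2S_V/2\pi<0$.

\subsection{Expansion in a weak periodic potential}
\label{sec:expansion}

Let $F(x)=\sum_\kappa f_\kappa e^{\ii\kappa x}$, with finitely many wave numbers $\kappa$ that are integer multiples of some $q>0$. Expansions in $f_\kappa$ are known for thermal baths from the work of Fisher and Zwerger \cite{fisher} and of Scheidl and Vinokur \cite{scheidl}. We derive the classical version here, because we need it for arbitrary memory and noise and with a bound on the remainder.

The force is switched on at $t=0$. Let $x^0(t)$ be the force-free motion, with stationary velocity and with $x^0(0)$ independently and uniformly distributed over one period. For $t\ge r\ge0$ we define
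\begin{equation}
x^{[r]}(t)=x^0(t)+\int_0^r\dd s\,R(t-s)F(x(s)).
\end{equation}
Equation~(\ref{eq:gle}) is equivalent to $x(t)=x^{[t]}(t)$. For $t_0\ge\dots\ge t_\ell\ge0$, let
\begin{equation}
\Phi_\ell=\Big\langle\exp\Big[\ii\sum_{l=0}^\ell\kappa_l\,x^{[t_\ell]}(t_l)\Big]\Big\rangle,
\end{equation}
so that $\Phi_0=\langle e^{\ii\kappa_0x(t_0)}\rangle$. We replace $x^{[t_\ell]}$ by $x^{[r]}$, differentiate with respect to $r$ and integrate from $0$ to $t_\ell$. This gives the exact hierarchy
\begin{align}
\Phi_\ell&=\Phi_\ell^0+\sum_{\kappa_{\ell+1}}\int_0^{t_\ell}\dd t_{\ell+1}\,A_{\ell+1}\Phi_{\ell+1},\label{eq:hierarchy}\\
A_m&=\ii f_{\kappa_m}\sum_{l<m}\kappa_lR(t_l-t_m).\nonumber
\end{align}
The force-free average $\Phi^0_\ell$ vanishes unless $\sum_l\kappa_l=0$, in which case it equals $\exp[\sum_{l<m}\kappa_l\kappa_mM(t_l-t_m)]$.

To bound the terms, we put $\tau_m=t_{m-1}-t_m$, $Q_m=\sum_{l<m}\kappa_l$ and $G(t)=\int_0^t\dd s\,g(s)$, with $G(t)=0$ for $t<0$. The variable $x^{[t_\ell]}(t_l)$ depends on the noise after $t_\ell$ only through the additive term $\int_{t_\ell}^{t_l}G(t_l-s)\cdot\dd W(s)$. Averaging over this noise first yields
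\begin{align}
|\Phi_\ell|,|\Phi^0_\ell|&\le\exp\Big[-\frac12\int_{t_\ell}^{t_0}\dd s\,\Big|\sum_l\kappa_lG(t_l-s)\Big|^2\Big]\nonumber\\
&\le C\exp\Big[-\frac D2\sum_{m=1}^\ell Q_m^2\tau_m\Big].\label{eq:bound}
\end{align}
In the second step we used that $|G(\infty)|^2=2D$, that $G-G(\infty)$ is square integrable on $(0,\infty)$, and that $\|u+u'\|^2\ge\frac12\|u\|^2-\|u'\|^2$. The constant $C$ depends on the wave numbers, but not on the times or on the amplitudes $f_\kappa$.

If $Q_m\ne0$, Eq.~(\ref{eq:bound}) decays exponentially in $\tau_m$, while $|A_m|\le C|f_{\kappa_m}|$. If $Q_m=0$, we may replace $R$ by $R-\mu$ in $A_m$. Then $|A_m|\le C|f_{\kappa_m}|\int_{\tau_m}^\infty\dd t\,|\chi|$, which is integrable in $\tau_m$ by (ii). Therefore $|A_1\cdots A_\ell\Phi_\ell|$ is bounded by $\max|f_\kappa|^\ell$ times a fixed integrable function of $\tau_1,\dots,\tau_\ell$, and the same is true with $\Phi_\ell^0$. Iterating Eq.~(\ref{eq:hierarchy}) thus gives an expansion whose remainder is bounded uniformly in $t_0$, and whose coefficients converge as $t_0\to\infty$.

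For $\kappa_0\ne0$, the result is
\begin{align}
\langle e^{\ii\kappa_0x}\rangle={}&\frac{\ii f_{-\kappa_0}}{\kappa_0}\beta(\kappa_0)-\sum_{\kappa_1+\kappa_2=-\kappa_0}f_{\kappa_1}f_{\kappa_2}I(\kappa_0,\kappa_1,\kappa_2)\nonumber\\
&+O(\max|f_\kappa|^3),\label{eq:expansion}
\end{align}
with
\begin{align}
\beta(\kappa)&=\kappa^2\int_0^\infty\dd t\,R(t)e^{-\kappa^2M(t)},\label{eq:beta}\\
I&=\iint\dd a\,\dd b\,\kappa_0R(a)\big[\kappa_0R(a+b)+\kappa_1R(b)\big]e^{-E},\nonumber\\
E&=-\kappa_0\kappa_1M(a)-\kappa_1\kappa_2M(b)-\kappa_0\kappa_2M(a+b).\nonumber
\end{align}
All double integrals run over $a,b>0$. We do not need to assume ergodicity: Eq.~(\ref{eq:expansion}) holds for every long-time accumulation point of the distribution of $x$ modulo the period. Stationary averages are understood in this sense below.

We now insert $R=M'/T+\Delta$ in the square bracket. For $\kappa_2\ne0$, the first part equals $-\partial_bE/(\kappa_2T)$ and can be integrated over $b$. Since $E(a,0)=\kappa_0^2M(a)$, we obtain
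\begin{align}
I={}&-\frac{\beta(\kappa_0)}{\kappa_0\kappa_2T}\label{eq:I}\\
&+\iint\dd a\,\dd b\,\kappa_0R(a)\big[\kappa_0\Delta(a+b)+\kappa_1\Delta(b)\big]e^{-E}.\nonumber
\end{align}
In equilibrium $\Delta=0$ and $\beta=1/T$. For a potential $U=\sum_{\kappa\neq0}u_\kappa e^{\ii\kappa x}$ we have $f_\kappa=-\ii\kappa u_\kappa$. After symmetrization in $\kappa_1$ and $\kappa_2$, Eq.~(\ref{eq:expansion}) then becomes $-u_{-\kappa_0}/T+\sum u_{\kappa_1}u_{\kappa_2}/2T^2$. This is the expansion of the Boltzmann distribution, as it should be.

\section{External Harmonic Potential}
\label{sec:harmonic}

Harmonic traps $U=\frac12kx^2$ are the usual static probe, and they do reveal that FEED and OU are out of equilibrium \cite{jung2024}. In general, however, they are insufficient.

\smallskip
\noindent\textbf{Proposition 1.} \emph{There is a finite non-equilibrium GLE whose stationary distribution is proportional to $\exp(-v^2/2-kx^2/2)$ for every $k>0$.}
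\smallskip

\emph{Proof.} Take $K(t)=e^{-\gamma t}(\cos t+\cos\sqrt2t)$. For $\gamma>0$ we have $\mathrm{Re}\,\hat K(s)>0$ on $\mathrm{Re}\,s\ge0$, so the free and the trapped dynamics are stable. Let $Z(s)=s^2+s\hat K(s)$. At $\gamma=0$,
\begin{equation}
Z=u+\frac u{u+1}+\frac u{u+2},\qquad u=s^2,
\end{equation}
and $\mathrm{Im}\,Z$ has the sign of $\mathrm{Im}\,u$. We fix a number $z$ with $\mathrm{Im}\,z>0$ which is not a critical value of this rational function. The equation $Z=z$ is cubic in $u$, and gives three simple solutions $s=\lambda_1,\lambda_2,\lambda_3$ in the open first quadrant. These persist for small $\gamma>0$, and we fix such a $\gamma$.

Choose complex numbers $r_l$, not all zero, such that $\sum_lr_l/\lambda_l=\sum_lr_l\lambda_l=0$. Define the noise by $S_\eta=2\Theta(\omega)\,\mathrm{Re}\,\hat K(\ii\omega)$, with
\begin{equation}
\Theta(\omega)=1+\xi\,\mathrm{Re}\sum_{l=1}^3\frac{2r_l\lambda_l}{\lambda_l^2+\omega^2}.
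\end{equation}
For small $\xi>0$ this function is positive. It is not constant, because the $\lambda_l^2$ and their complex conjugates are all distinct. The 2FDT is therefore violated. The model is finite, since $\hat\chi$ is rational and $S_V$ is rational and positive.

In a trap, the spectra of $x$ and $v$ are $\Theta(\omega)$ times those of the equilibrium model with the same kernel and $T=1$. The autocorrelation functions of that model have the Laplace transforms $s^{-1}[k^{-1}-(k+Z)^{-1}]$ and $s/(k+Z)$. As $2\lambda/(\lambda^2+\omega^2)$ is the Fourier transform of $e^{-\lambda|t|}$, Parseval's identity gives
\begin{align}
\langle x^2\rangle&=\frac1k+2\xi\,\mathrm{Re}\Big[\Big(\frac1k-\frac1{k+z}\Big)\sum_l\frac{r_l}{\lambda_l}\Big]=\frac1k,\nonumber\\
\langle v^2\rangle&=1+2\xi\,\mathrm{Re}\Big[\frac1{k+z}\sum_lr_l\lambda_l\Big]=1.
\end{align}
The stationary state is Gaussian with $\langle xv\rangle=0$, which completes the proof. $\square$

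\section{Static Linear Response and First Fluctuation-Dissipation Theorem}
\label{sec:linear}

Periodic potentials are more informative. By Eq.~(\ref{eq:expansion}), the position distribution in $U=\varepsilon\cos qx$ is proportional to $1-\beta(q)U+O(\varepsilon^2)$. The function $\beta(q)$ is thus an inverse temperature which depends on the length scale. A related representation of the density response in terms of free trajectories is used for ideal active gases in Ref.~\cite{woo}.

At long wavelengths, substituting $t=t'/q^2$ in Eq.~(\ref{eq:beta}) gives $\beta(0^+)=\mu/D$. This is the slowly varying potential thermometer of Hayashi and Sasa \cite{hayashi}.

At short wavelengths, only short times contribute. The variable $y=\sqrt{M(t)}$ is analytic and invertible near $t=0$, so that
\begin{equation}\label{eq:Psi}
Y(t)=\Psi\big(\sqrt{M(t)}\big),\qquad\Psi(y)=\sum_{m\ge2}\psi_my^m,
\end{equation}
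with a convergent series and $\psi_2=1/T$. The function $\Psi$ describes the parametric plot of integrated response against displacement, which is familiar from the theory of aging \cite{ckp}. The model is in equilibrium if and only if $\Psi=y^2/T$. Otherwise the first correction is $\psi_{n+1}=c\,(2/T)^{(n+1)/2}/(n+1)$.

We have $M(t)>0$ for all $t>0$, because $S_V$ is positive on an interval, and $M$ grows linearly. For small fixed $y_0$ and $q\to\infty$, we therefore find
\begin{align}
\beta(q)&=q^2\int_0^{y_0}\dd y\,\Psi'(y)e^{-q^2y^2}+O(e^{-\mathrm{const}\,q^2})\nonumber\\
&\sim\sum_{m\ge2}\Gamma\Big(\frac m2+1\Big)\psi_m\,q^{2-m},\label{eq:watson}
\end{align}
where the second line is an asymptotic series (Watson's lemma). Its coefficients are fixed by the values of $\beta$ on any unbounded set of wave numbers. Hence \emph{the static linear response determines $\Psi$.}

If the VACF is known, this already yields a reconstruction scheme. Equation~(\ref{eq:Psi}) gives $Y$ at short times and, by analyticity, at all times. Then $\chi=Y''$, and Eq.~(\ref{eq:chi}) gives $K$ and $S_\eta$. When $M$ is increasing, one may instead use that $\beta(\sqrt p)/p^2$ is the Laplace transform of $Y$ as a function of $M$.

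We can also locate the force renormalization of Refs.~\cite{jung2024,shea}. The CG-GLE has mobility $D/T$, so the ratio of the exact and the projected mobility is
\begin{equation}
\alpha=\mu T/D=\beta(0^+)/\beta(\infty).
\end{equation}
Multiplying the potential in the CG-GLE by $\alpha$ produces the constant response $\mu/D$, which is correct for $q\to0$. No constant factor is correct for all $q$, since a constant $\beta$ implies equilibrium by Eq.~(\ref{eq:watson}).

For the two examples, Eq.~(\ref{eq:chi}) gives
\begin{align*}
\text{FEED:}\quad&\hat\chi=\frac{(s+1)(s+10)}{P(s)},&S_V&=\frac{550(10+\omega^2)}{|P(\ii\omega)|^2},\\
\text{OU:}\quad&\hat\chi=\frac1{s+5},&S_V&=\frac{50}{(1+\omega^2)(25+\omega^2)},
\end{align*}
with $P(s)=s^3+13s^2+32s+245$. Elementary integrations lead to Table~\ref{tab:values}. For OU, for instance, $\beta$ changes from $1/5$ at long to $6/5$ at short wavelengths.

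\begin{table}[b]
\caption{Exact force-free properties of the two examples.}
\label{tab:values}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&$\mu$&$D$&$T$&$\langle\dot v^2\rangle$&$\alpha$\\
\hline
FEED&$2/49$&$110/2401$&$6875/2793$&$3850/57$&$125/57$\\
OU&$1/5$&$1$&$5/6$&$25/6$&$1/6$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Ratchet Potential and Non-Equilibrium Flow}
\label{sec:ratchet}

We now apply the common smooth version of the sawtooth potential,
\begin{equation}\label{eq:U}
U_q(x)=\varepsilon\big(\sin qx+\tfrac14\sin2qx\big),
\end{equation}
for which $f_{\pm q}=-\varepsilon q/2$ and $f_{\pm2q}=-\varepsilon q/4$. The mean force $\langle F\rangle=\sum_\kappa f_\kappa\langle e^{\ii\kappa x}\rangle$ is a static quantity. Its second-order terms cancel between $\kappa$ and $-\kappa$, so that
\begin{equation}\label{eq:meanforce}
\langle F\rangle=\varepsilon^3\Lambda(q)+O(\varepsilon^4).
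\end{equation}
Because $R\to\mu$, the flow $J=\lim_{t\to\infty}\langle x(t)\rangle/t$ equals $\mu\varepsilon^3\Lambda+O(\varepsilon^4)$. This holds for both the upper and the lower limit.

The coefficient $\Lambda$ receives contributions from the triples $(\kappa_0,\kappa_1,\kappa_2)=(q,-2q,q)$, $(q,q,-2q)$, $(-2q,q,q)$ and their negatives. With $p=q^2$, Eq.~(\ref{eq:I}) gives
\begin{equation}\label{eq:Lambda}
\Lambda(q)=\frac{q\,[\beta(2q)-\beta(q)]}{16T}+\frac{q^5}8\sum_{i=1}^3\iint\dd a\,\dd b\,h_ie^{-pE_i},
\end{equation}
where
\begin{align}
h_1&=R(a)[\Delta(a+b)-2\Delta(b)],\nonumber\\
h_2&=R(a)[\Delta(a+b)+\Delta(b)],\nonumber\\
h_3&=R(a)[4\Delta(a+b)-2\Delta(b)],\nonumber\\
E_1&=2M(a)+2M(b)-M(a+b),\nonumber\\
E_2&=2M(b)+2M(a+b)-M(a),\nonumber\\
E_3&=2M(a)+2M(a+b)-M(b).
\end{align}
In equilibrium $\Lambda$ vanishes. To exclude cancellations out of equilibrium, we evaluate it at large $q$. A fractional power law appears, similar to the one found by Scheidl and Vinokur for rocked inertial ratchets at high temperature \cite{scheidl}.

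\smallskip
\noindent\textbf{Lemma.} \emph{Let $h(a,b)$ be continuous and polynomially bounded. Suppose that $h=h^{(m)}+O((a+b)^{m+1})$ near the origin, where $h^{(m)}$ is a homogeneous polynomial of degree $m$. Then, for $p\to\infty$,}
\begin{align}
\iint\dd a\,\dd b\,h\,e^{-pE_1}&=\big[h^{(m)}(1,1)+o(1)\big]L_m(p),\label{eq:valley}\\
\iint\dd a\,\dd b\,h\,e^{-pE_{2,3}}&=O\big(p^{-(m+2)/2}\big),\label{eq:corner}
\end{align}
\emph{where $B=(2^\nu-4)d$ and}
\begin{equation}
L_m(p)=\sqrt{\frac{2\pi}{pT}}\;\frac{\Gamma[(m+1)/\nu]}{\nu\,(pB)^{(m+1)/\nu}}.
\end{equation}
\emph{These estimates hold uniformly if $E_i$ is replaced by convex combinations of the exponents of two regular models with the same $T$, $\nu$ and $d$.}
\smallskip

\emph{Proof.} Each $E_i$ is half the variance of a combination $x^0(t)+x^0(t')-2x^0(t'')$. The three times coincide only at $a=b=0$, and $S_V$ is positive on an interval, so $E_i>0$ away from the origin. Moreover, $E_i\ge D(a+b)-\mathrm{const}$. The region outside any neighborhood of the origin is thus exponentially small.

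Near the origin, Eq.~(\ref{eq:M}) gives $E_2\simeq T(a+2b)^2/2$ and $E_3\simeq T(2a+b)^2/2$. Both exceed a positive multiple of $(a+b)^2$, which proves Eq.~(\ref{eq:corner}). The quadratic part of $E_1$, in contrast, vanishes on the line $a=b$. With $\sigma=(a+b)/2$ and $w=a-b$, we have $\dd a\,\dd b=\dd\sigma\,\dd w$ and
\begin{equation}
E_1=\tfrac12Tw^2+B\sigma^\nu+O(\sigma w^2+\sigma^{\nu+1}).
\end{equation}
In a small neighborhood, $E_1$ therefore exceeds half of the two leading terms. We substitute $w=p^{-1/2}w'$ and $\sigma=p^{-1/\nu}\sigma'$. Since $\nu>2$, the constraint $|w|\le2\sigma$ disappears in the limit, and $p^{m/\nu}h\to\sigma'^{\,m}h^{(m)}(1,1)$. Dominated convergence gives Eq.~(\ref{eq:valley}). All bounds used are preserved under convex combinations. $\square$

\smallskip
\noindent\textbf{Theorem 1.} \emph{For every regular non-equilibrium GLE,}
\begin{equation}\label{eq:asym}
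\Lambda(q)=\frac{q^5}8\,c\,(2^n-2)\,L_{n+1}(q^2)\,[1+o(1)],\quad q\to\infty.
\end{equation}
\emph{The zeros of $\Lambda$ in $q>0$ are isolated and bounded above. For any other $q$ and all sufficiently small $\varepsilon>0$, the particle flows in the potential $U_q$ and performs work against a suitable constant load.}
\smallskip

\emph{Proof.} By Eq.~(\ref{eq:Delta}), the $h_i$ start at degree $n+1$, and the leading part of $h_1$ takes the value $c(2^n-2)\ne0$ at $(1,1)$. The term $i=1$ of Eq.~(\ref{eq:Lambda}) thus gives Eq.~(\ref{eq:asym}), which is of order $q^{4-2(n+2)/\nu}$. The remaining terms are $O(q^{2-n})$ by Eqs.~(\ref{eq:watson}) and (\ref{eq:corner}), and are negligible because $\nu>2$. The integrals in Eqs.~(\ref{eq:beta}) and (\ref{eq:Lambda}) are holomorphic for $\mathrm{Re}\,p>0$, so the zeros are isolated.

Finally, we add the load $f_0=-\varepsilon^3\Lambda/2$, which is covered by Section~\ref{sec:expansion}. It changes the mean of the potential force only by $O(\varepsilon^2f_0)$. Hence $J=\mu\varepsilon^3\Lambda/2+O(\varepsilon^4)$, and the delivered power is $-f_0J=\mu\varepsilon^6\Lambda^2/4+O(\varepsilon^7)>0$. $\square$
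\smallskip

For the system (\ref{eq:micro}) we have $\chi'(0)=-\gamma_0$ and $C_V'(0)=0$. If $\gamma_0>0$, then $n=2$, $c=-\gamma_0/2$, $\nu=4$ and $B=\langle\dot v^2\rangle/2$. Taking first $\varepsilon\to0$ and then $q\to\infty$, we obtain
\begin{equation}\label{eq:J}
J\simeq-\frac{\mu\gamma_0}{16\langle\dot v^2\rangle}\sqrt{\frac{2\pi}T}\;\varepsilon^3q^2.
\end{equation}
With Table~\ref{tab:values}, this is $-4.1\times10^{-2}\varepsilon^3q^2$ for OU and $-1.2\times10^{-4}\varepsilon^3q^2$ for FEED. Jung observed no flow for FEED and suggested that another potential might be needed \cite{jung2024}. Equation~(\ref{eq:J}) provides such a potential. In this regime the flow is about 340 times weaker than for OU. Our expansion makes no statement on the particular sawtooth simulated in Ref.~\cite{jung2024}.

\section{Uniqueness of the Coarse-Grained Model}
\label{sec:unique}

We can now compare two arbitrary models, without assuming that they share the VACF or any other dynamical property. Quantities of the second model carry a tilde. Let $\mathcal Q$ be any unbounded set of positive wave numbers, for example those commensurate with a given simulation box.

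\smallskip
\noindent\textbf{Theorem 2.} \emph{Two regular GLEs have the same stationary position distribution through order $\varepsilon^2$ in all potentials $U_q$, $q\in\mathcal Q$, if and only if}
\begin{itemize}
\item[(a)] \emph{both are equilibrium models with the same temperature, or}
\item[(b)] $K=\tilde K$ \emph{and} $C_\eta=\tilde C_\eta$.
\end{itemize}
\emph{If both GLEs are finite, agreement through order $\varepsilon$ already implies (a) or (b).}
\smallskip

In particular, if the I-GLE of a system (\ref{eq:micro}) is regular and violates the 2FDT, no other regular GLE reproduces the structure of that system. The restriction to unit mass only fixes the unit of time, which does not affect stationary distributions.

That (a) and (b) are sufficient follows from Section~\ref{sec:expansion}. For the converse, first-order agreement gives $\beta=\tilde\beta$ on $\mathcal Q$, and thus $\Psi=\tilde\Psi$ by Eq.~(\ref{eq:watson}). It follows that $T=\tilde T$, and that either (a) holds or both models are out of equilibrium, with the same $n$ and $c$. We assume the latter.

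Near $t=0$, we define $\varphi$ by $\sqrt{\tilde M(\varphi)}=\sqrt{M(t)}$. This function is analytic, $\varphi(t)=t+O(t^2)$, and
\begin{equation}\label{eq:phi}
M(t)=\tilde M(\varphi(t)),\qquad Y(t)=\tilde Y(\varphi(t)).
\end{equation}
The two models therefore trace the same parametric curve, possibly at different speeds. If $\varphi(t)\equiv t$, analyticity gives $M=\tilde M$ and $Y=\tilde Y$ at all times, which is (b). It remains to derive a contradiction from
\begin{equation}\label{eq:contra}
\varphi(t)=t+\zeta t^j+O(t^{j+1}),\qquad\zeta\ne0,\quad j\ge2.
\end{equation}

\subsection{General memory}

By Eq.~(\ref{eq:meanforce}), the distribution through order $\varepsilon^2$ determines $\Lambda$, so that $\Lambda=\tilde\Lambda$ on $\mathcal Q$. Comparing the powers and prefactors in Eq.~(\ref{eq:asym}) gives $\nu=\tilde\nu$ and $d=\tilde d$. From Eqs.~(\ref{eq:phi}) and (\ref{eq:contra}) we obtain
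\begin{align}
M-\tilde M&=T\zeta t^{j+1}+O(t^{j+2}),\nonumber\\
R-\tilde R&=O(t^j),\qquad\Delta-\tilde\Delta=O(t^{n+j-1}).
\end{align}
The last estimate follows by differentiating the difference of $Y-M/T$ and $\tilde Y-\tilde M/T$, both of which start at order $t^{n+1}$. Consequently $h_i-\tilde h_i=O(\sigma^{n+j})$ and $E_i-\tilde E_i=O(\sigma^{j+1})$. The leading part of $E_1-\tilde E_1$ takes the value $-T\zeta(2^{j+1}-4)$ at $(1,1)$.

We now subtract the two versions of Eq.~(\ref{eq:Lambda}). The terms containing $\beta$ differ by an exponentially small amount, according to the first line of Eq.~(\ref{eq:watson}). In the integrals we write
\begin{align}
h_ie^{-pE_i}-\tilde h_ie^{-p\tilde E_i}&=(h_i-\tilde h_i)e^{-p\tilde E_i}\\
-p\,h_i(E_i-\tilde E_i)&\int_0^1\dd\theta\,e^{-p[\theta E_i+(1-\theta)\tilde E_i]},\nonumber
\end{align}
and apply the Lemma with $m=n+j$ to the first and $m=n+j+2$ to the second term. This gives
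\begin{align}
\frac8{q^5}(\Lambda-\tilde\Lambda)={}&\big[Tc\zeta(2^n-2)(2^{j+1}-4)+o(1)\big]\,pL_{n+j+2}\nonumber\\
&+O(L_{n+j})+O\big(p^{-(n+j+2)/2}\big).
\end{align}
Relative to $pL_{n+j+2}$, the two error terms are of order $p^{2/\nu-1}$ and $p^{-(n+j+3)(1/2-1/\nu)}$. Both vanish since $\nu>2$. The leading coefficient is nonzero since $n,j\ge2$. Hence $\Lambda\ne\tilde\Lambda$ for all large $q$, which is the desired contradiction.

\subsection{Finitely many bath variables}

For finite models, Eq.~(\ref{eq:phi}) alone excludes Eq.~(\ref{eq:contra}). We use the following theorem of Ax \cite{ax}. Let $z_1,\dots,z_m$ be complex power series in $t$ without constant term which are linearly independent over $\mathbb Q$. Then the field generated over $\mathbb C$ by $t$, the $z_i$ and the $e^{z_i}$ has transcendence degree at least $m+1$.

The exponents $\lambda$ occurring in $M$ and $Y$ generate a free additive subgroup of $\mathbb C$. Let $\omega_1,\dots,\omega_r$ be a basis, and put $X_i=e^{\omega_it}$. Then $M$ and $Y$ are polynomials in $t$ and $X_i^{\pm1}$. In the same way, $\tilde M(\varphi)$ and $\tilde Y(\varphi)$ are polynomials in $\varphi$ and $\tilde X_l^{\pm1}$, where $\tilde X_l=e^{\tilde\omega_l\varphi}$ and $l=1,\dots,\tilde r$.

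By Eq.~(\ref{eq:contra}), $t$ and $\varphi$ are linearly independent over $\mathbb C$. The $r+\tilde r$ series $\omega_it$ and $\tilde\omega_l\varphi$ are thus linearly independent over $\mathbb Q$. By Ax's theorem, the $r+\tilde r+2$ functions $t,X_i,\varphi,\tilde X_l$ generate a field of transcendence degree at least $r+\tilde r+1$. The Laurent polynomial relations among them therefore form a prime ideal of height at most one. As the ring has unique factorization, this ideal is generated by a single element $\Pi$.

By Eq.~(\ref{eq:phi}), both $M-\tilde M$ and $Y-\tilde Y$ are multiples of $\Pi$. Along the curve $(t,X,\varphi,\tilde X)$, where $\Pi=0$, their gradients are thus both multiples of $\nabla\Pi$. We evaluate the gradients on two vectors which leave $\varphi$ and $\tilde X$ fixed. One is the derivative $\partial$ with respect to $t$ at fixed $X$. The other is $\partial+\sum_i\omega_iX_i\partial_{X_i}$, which acts as the ordinary time derivative. The resulting determinant vanishes, $(\partial M)Y'=(\partial Y)M'$. For $V=Y-(\mu/D)M$, this can be rearranged to
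\begin{equation}\label{eq:wronski}
(\partial M)(V'-\partial V)=(\partial V)(M'-\partial M).
\end{equation}

The linear growth cancels in $V$, so that $V=\mathrm{const}+\sum_\lambda P_\lambda(t)e^{-\lambda t}$ with polynomials $P_\lambda$ and $\mathrm{Re}\,\lambda>0$. The sum is not empty. Otherwise $\chi$ would be proportional to $C_V$, and the model would be in equilibrium. Choose $\lambda$ with $P_\lambda\ne0$ and the smallest real part. The functions $\partial M-D$ and $M'-\partial M$ contain only decaying exponentials. The coefficient of $e^{-\lambda t}$ in Eq.~(\ref{eq:wronski}) is therefore $-D\lambda P_\lambda(t)$ on the left and zero on the right. This contradicts the linear independence of exponentials over the polynomials, and completes the proof of Theorem~2. $\square$

\subsection{The second order is needed in general}

For regular models that are not finite, the first order does not suffice. We start from the non-equilibrium model $\chi=e^{-t}$, $C_V=e^{-2|t|}$, and define a second one by $\tilde M=M\circ\phi$ and $\tilde Y=Y\circ\phi$, with $\phi(t)=t+\xi t^4e^{-t}$ and small $\xi\ne0$. A change of variables in Eq.~(\ref{eq:beta}) shows that $\tilde\beta=\beta$ for all $q$.

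To see that the second model is a regular GLE, note that $\tilde\chi-\chi$ and $\tilde C_V-C_V$ are analytic and $O(t^3)$. Together with their first two derivatives, they are bounded by $C|\xi|e^{-t/2}$. The ratios $\hat{\tilde\chi}/\hat\chi$ and $\tilde S_V/S_V$ are therefore equal to one plus the transform of a function of norm $O(\xi)$ in the convolution algebra $L^1((1+|t|)\dd t)$. Their inverses and logarithms exist as convergent series in this algebra. Inverting the first ratio gives $\tilde K$. Exponentiating the causal part of the logarithm of the second ratio, and convolving with $g=2e^{-2t}$, gives a filter $\tilde g$ as required in (ii). Equation~(\ref{eq:chi}) then defines a positive noise spectrum.

\section{Conclusions: From uniqueness to reconstruction}
\label{sec:conclusions}

In equilibrium, the memory kernel of a coarse-grained model can be changed at will without affecting its structure. We have shown that for regular GLEs this freedom is lost completely once the 2FDT is violated. The failure of the projected model observed in Ref.~\cite{jung2024} is therefore shared by every regular GLE other than the exact one, however its memory and noise are optimized. The failure is visible in weak static potentials, and between finite models already in linear response. For the same class, the 2FDT is violated precisely when work can be extracted with a weak two-harmonic ratchet.

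For practical coarse-graining, this suggests using periodic potentials to validate a model. They only require position histograms, and they detect violations which harmonic traps can miss. Together with the VACF, the function $\beta(q)$ provides in principle a static alternative to the time-dependent response used in Ref.~\cite{jung2026}.

Our results have clear limits. They concern one coordinate with linear friction and additive Gaussian noise. The assumption of analyticity excludes, for example, a perfectly sharp time delay. Moreover, uniqueness does not imply stability. The proof relies on short wavelengths and analytic continuation, and inverting $\beta(q)$ from noisy data will be ill-conditioned. Error estimates for a fixed number of bath variables, and the extension to several dimensions and to non-linear baths, remain open.

\end{document}
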